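\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Toral rank conjecture, \cite{Halp}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cbb}{\mathbb{C}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\hrk}{hrk}

\begin{document}
\title{An involution and the cohomology rank of moment-angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note contains a short proof of Ustinovsky's inequality
$\hrk(R_P)\ge 2^{m-n}$ for real moment-angle manifolds
\cite[Theorem 7]{U1}, over an arbitrary field, and of its consequence, the
toral rank conjecture for the moment-angle manifolds $Z_P$. We observe that
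$2^{m-n}$ is the Lefschetz number of a single involution, that is, a
difference of two Euler characteristics. The proof needs no induction,
Mayer--Vietoris sequence, manifold structure or face ring.

Consider a simple polytope of dimension $n$ with $m$ facets,
$$P=\{x\in\R^n\mid l_1(x)\ge0,\ \dots,\ l_m(x)\ge 0\},$$
where the $l_i$ are affine functions, one for each facet. Using the embedding
$(l_1,\dots,l_m)$, we regard $P$ as a subset of $\R^m$. Thus
$P=A\cap\R^m_{\ge}$, where $A$ is an affine subspace and $\R^m_{\ge}$ is the
nonnegative orthant. A vertex of $P$ lies on exactly $n$ facets, so it has
$m-n$ nonzero coordinates.

More generally, call any nonempty bounded intersection $Q$ of an orthant
$\R^d_{\ge}$ with an affine subspace a \emph{section}. It is a convex
polytope, not necessarily simple, and its faces are obtained by setting some
of the coordinates equal to zero. In particular, $v\in Q$ is a vertex if and
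only if no other point of $Q$ vanishes at all the coordinates at which $v$
vanishes.

\begin{definition}
For a section $Q\subset\R^d_{\ge}$ put
$$R_Q=\{x\in\R^d\mid (x_1^2,\dots,x_d^2)\in Q\}.$$
The space $R_P$ is called the \emph{real moment-angle manifold} of $P$, and
$$Z_P=\{z\in\Cbb^m\mid (|z_1|^2,\dots,|z_m|^2)\in P\}$$
is called the \emph{moment-angle manifold} of $P$ (see \cite{BP}).
\end{definition}

We write $\hrk(X)=\sum_i\dim H^i(X;\Bbbk)$, where $\Bbbk$ is any field. A
torus action is \emph{almost free} if all its stabilizers are finite.

\begin{conjecture}
A finite-dimensional space $X$ with an almost free action of $T^r$ satisfies
$\hrk(X)\ge2^r$ for $\Bbbk=\Q$.
\end{conjecture}

As in \cite{U1}, the conjecture for $Z_P$ refers to the subtori $T^r$ of the
torus $T^m$ acting coordinatewise. A point of $Z_P$ lying over a vertex of $P$
is fixed by an $n$-dimensional subtorus. If $T^r$ acts almost freely, it meets
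this subtorus in a finite group, whence $r\le m-n$. So the conjecture follows
from the inequality $\hrk(Z_P)\ge2^{m-n}$. Both this inequality and its real
analogue are cases of the next statement.

\begin{theorem}\label{main}
If a section $Q$ has a vertex with exactly $s$ nonzero coordinates, then
$\hrk(R_Q)\ge 2^s$. In particular, $\hrk(R_P)\ge 2^{m-n}$ for every simple
$n$-dimensional polytope $P$ with $m$ facets.
\end{theorem}

We use the following elementary case of the Lefschetz--Hopf trace argument
(see \cite[\S2.C]{Hat}), and include its proof.

\begin{lemma}\label{inv}
Let $X$ be a finite cell complex and let $g\colon X\to X$ be a homeomorphism
with $g^2=\mathrm{id}$ which permutes the open cells. Suppose that exactly $N$
cells are mapped to themselves and that all of them are points. Then
$\hrk(X)\ge N$.
\end{lemma}

\begin{proof}
The rational cellular chain complex of $X$ is the direct sum of the
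subcomplexes $C^+$ and $C^-$ on which $g_*$ acts as $+1$ and $-1$. A pair of
cells interchanged by $g$ gives one basis vector $e+g_*e$ of $C^+$ and one
basis vector $e-g_*e$ of $C^-$, in the same degree. A fixed cell gives a basis
vector of $C^+$ only, in degree $0$. Hence $\chi(C^+)-\chi(C^-)=N$. Computing
these Euler characteristics in homology, we get
$$N=\sum_i(-1)^i\bigl(\dim H_i(C^+)-\dim H_i(C^-)\bigr)
\le\sum_i\dim H_i(X;\Q)\le\hrk(X),$$
where the last step is the universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide $R_Q$ into pieces according to the signs ($+$, $-$ or $0$) of the
coordinates. The map $x\mapsto(x_1^2,\dots,x_d^2)$ takes the part of $R_Q$ in
any closed orthant homeomorphically onto $Q$, and takes the nonempty pieces in
this orthant onto the relative interiors of the faces of $Q$. Therefore these
pieces are the open cells of a finite cell complex.

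Number the coordinates so that the given vertex is
$v=(v_1,\dots,v_s,0,\dots,0)$, and put
$$g(x_1,\dots,x_d)=(x_1,\dots,x_s,-x_{s+1},\dots,-x_d).$$
This map permutes the cells of $R_Q$. It maps a cell to itself if and only if
$x_{s+1}=\dots=x_d=0$ on that cell. Since $v$ is a vertex, the only points of
$R_Q$ satisfying these equations are the $2^s$ points
$$(\pm\sqrt{v_1},\dots,\pm\sqrt{v_s},0,\dots,0),$$
and each of them is a cell. Lemma \ref{inv} gives $\hrk(R_Q)\ge2^s$.
\end{proof}

\begin{corollary}\label{trc}
We have $\hrk(Z_P)\ge 2^{m-n}$. Hence the toral rank conjecture holds for the
subtori of $T^m$ acting on $Z_P$.
\end{corollary}

\begin{proof}
Writing $|z_i|^2=x_i^2+y_i^2$, we see that $Z_P=R_Q$ for the section
$$Q=\{(u,u')\in\R^{2m}_{\ge}\mid u+u'\in A\}.$$
The face $u'=0$ of $Q$ is $P\times\{0\}$. So for any vertex $v$ of $P$ the
point $(v,0)$ is a vertex of $Q$ with $m-n$ nonzero coordinates, and Theorem
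\ref{main} applies.
\end{proof}

The same involution treats moment-angle complexes. Let $K$ be a simplicial
complex on $\{1,\dots,m\}$, let $\sigma$ be a simplex of $K$ maximal by
inclusion, and let $D\subset\Cbb$ be the closed unit disc. Put
$$Z_K=\bigl\{z\in D^m\bigm| \{i: |z_i|<1\}\in K\bigr\},\qquad
R_K=Z_K\cap\R^m.$$
Cut $D$ into four sectors along the real and imaginary axes. Then $Z_K$ and
$R_K$ are subcomplexes of the product cell complex $D^m$. Let $g$ replace
$z_i$ by $-z_i$ for $i\in\sigma$ and by $\bar z_i$ for $i\notin\sigma$. On a
cell of $Z_K$ mapped to itself, the coordinates indexed by $\sigma$ vanish and
the others are real. By the maximality of $\sigma$, the others equal $\pm1$.
So in both spaces the cells mapped to themselves are exactly $2^{m-|\sigma|}$
points, and Lemma \ref{inv} yields the bounds of \cite{U2}:
$$\hrk(R_K)\ge 2^{m-|\sigma|},\qquad \hrk(Z_K)\ge 2^{m-|\sigma|}.$$

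Let us compare this with the earlier proofs. Those of \cite{U1,U2} cut the
space in half, estimate its cohomology by the Mayer--Vietoris sequence,
identify the cut with copies of a smaller real moment-angle space, and proceed
by induction. Cao and L\"u \cite{CL} also use Euler characteristics, but take
them modulo $2$ in the minimal resolution of the face ring. They then need an
iterated compression of $K$ and the description of the cohomology as a
Tor-algebra. Dai and Yu \cite{DY} combine Hochster's formula with a
Mayer--Vietoris induction. Their method, like the algebraic one based on
\cite{EG}, also bounds the individual Betti numbers of the face ring, which we
do not do here.

The fixed point sets of coordinate subgroups are known. Amelotte and Gorchakov
\cite{AG} describe them and use their Betti sums to study equivariant
formality. From these sets one can also reach the bound through the theory of
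transformation groups \cite{AP}: Smith's inequality gives it for $R_P$, but
only in characteristic $2$, and Borel's localization theorem gives it for
$Z_P$ over $\Q$. Because the fixed points of $g$ are isolated, the count of
cells in Lemma \ref{inv} replaces both theorems. The cell decomposition we
used is standard, see \cite[\S7.1]{BLV}, and the section in the proof of
Corollary \ref{trc} is the double $L(P)$ of \cite{U1}. What this note adds is
the derivation of the bound from the Lefschetz number of $g$.

\end{document}
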